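\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dd}{\textup{d}}
\newcommand{\Var}{\textup{Var}}
\newcommand{\erfc}{\textup{erfc}}
\newcommand{\UT}{U_{\textup{T}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\def\eps{\varepsilon}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\L{\mathcal{L}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{Universal fluctuations of extreme first passage times of diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
When many diffusing searchers look for one target, the first few arrivals often set the response time of the system. Lawley proved that for $N$ searchers with diffusivity $D$ at geodesic distance $L$ from the target, the mean fastest first passage time (FPT) behaves like $L^{2}/(4D\ln N)$. The fluctuations of this time have been determined only under finer assumptions on the distribution of a single FPT, which are hard to verify and can fail. Here we remove those assumptions. We prove that the fastest FPT is asymptotically Gumbel with variance $\frac{\pi^{2}}{6}(\frac{L^{2}}{4D})^{2}(\ln N)^{-4}$, and we obtain the limit law and the moments of the $k$th fastest FPT over the whole range $k=o(N)$. The results allow heterogeneous diffusivity, drift, curvature, reflecting obstacles, and partial absorption. For reversible diffusions they need neither smoothness nor ellipticity, and the existence of the leading timescale becomes a conclusion rather than a hypothesis. An example shows that the Gumbel law can fail for a diffusion that is neither elliptic nor reversible.
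\end{abstract}

\maketitle

\section{Introduction}

A cell that must respond quickly often releases many copies of a signaling molecule and acts when the first few reach a receptor \cite{schuss2019}. The response time is then an extreme first passage time (FPT). A signal must be reliable as well as fast, which raises the question: How much does the arrival time of the fastest searcher vary from one trial to the next?

Let $\tau_{1},\dots,\tau_{N}$ be independent copies of the FPT $\tau$ of a diffusing searcher, and list them in increasing order,
\begin{align*}
T_{1,N}\le T_{2,N}\le\dots\le T_{N,N}.
\end{align*}
Write $F(t):=\P(\tau\le t)$ and $S(t):=1-F(t)$. The main theorem of Lawley \cite{lawley2020uni} assumes that
\begin{align}\label{log}
\lim_{t\to0+}t\ln F(t)=-C<0
\end{align}
and that
\begin{align}\label{int}
\int_{0}^{\infty}(S(t))^{N_{0}}\,\dd t<\infty\quad\text{for some }N_{0}\ge1.
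\end{align}
It concludes that, for fixed $k\ge1$ and $m\ge1$,
\begin{align}\label{old}
\E[(T_{k,N})^{m}]\sim\Big(\frac{C}{\ln N}\Big)^{m}\quad\text{as }N\to\infty,
\end{align}
where $\sim$ indicates that the ratio of the two sides tends to one. The same paper verifies \eqref{log} for a wide range of diffusions, with $C=L^{2}/(4D)$ for a diffusivity $D$ and a geodesic distance $L$.

For the variance, \eqref{old} gives only the bound $o((\ln N)^{-2})$. The sharpest general results on fluctuations that we know of \cite{lawley2020dist,lawley2023} give a Gumbel limit and the asymptotic variance for fixed $k$, provided that
\begin{align}\label{pref}
F(t)\sim At^{p}e^{-C/t}\quad\text{as }t\to0+,
\end{align}
or that a more general prefactor satisfies conditions on its first two derivatives. Such information has to be supplied separately for each problem, and large deviation theory does not provide it. Moreover, \eqref{pref} can fail even for Brownian motion on a line (section~\ref{section pure}).

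In this work, we show that no information about the prefactor is needed. If the diffusion is elliptic near its starting set, or if it is reversible, then \eqref{log} alone determines the fluctuations. Under \eqref{int}, we prove for every $m\ge1$ and every sequence $1\le k=o(N)$ that
\begin{align}\label{sum}
\E[(T_{k,N})^{m}]\sim\Big(\frac{C}{\ln(N/k)}\Big)^{m},
\qquad
\Var(T_{k,N})\sim\frac{\psi'(k)\,C^{2}}{(\ln(N/k))^{4}}.
\end{align}
Here $\psi$ is the digamma function, so that $\psi'(k)=\sum_{j\ge k}j^{-2}$. We also find the limit law of $T_{k,N}$, which is Gumbel for $k=1$ and Gaussian for $k\to\infty$. These results hold in each setting for which \eqref{old} was proven in Ref.~\cite{lawley2020uni}. For reversible diffusions, we prove in addition that the limit in \eqref{log} exists.

\section{Main theorems}

Let $X$ be a time-homogeneous strong Markov process on a locally compact separable metric space $(M,\rho)$, with continuous paths up to its lifetime $\tau>0$. Absorption at the target kills the process, so $\tau$ is the FPT. This convention covers both perfect and partial absorption. Let $U_{0}$ be the support of the law of $X(0)$, let $\P_{x}$ and $\E_{x}$ refer to $X(0)=x$, and assume that $\P(\tau<\infty)>0$. Lengths and times are dimensionless. We use one of the following two conditions.

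\medskip
\noindent\textbf{(E) Ellipticity near the starting set.} Let $\theta_{r}$ be the first time that $X$ is at distance $r$ from $X(0)$. There are $R>0$ and $H>1$ such that, whenever $\rho(x,U_{0})\le R$ and $0<r\le R$, we have $\P_{x}(\theta_{r}<\tau)=1$ and
\begin{align}\label{harnack}
\E_{x}\big[v(\theta_{r}+ur^{2},X(\theta_{r}))\big]\le H\,\E_{x}\big[v(\theta_{r},X(\theta_{r}))\big]
\end{align}
for all $u\in[1,2]$ and all Borel functions $v:\R\times M\to[0,\infty)$.

\medskip
\noindent\textbf{(R) Reversibility.} The killed process is associated with a regular, local, symmetric Dirichlet form on $L^{2}(M,\nu)$, where $\nu$ is a probability measure. Further, for some $\gamma\in(0,1)$ and all small $t$, the law of $X(t)$ on $\{t<\tau\}$ has a density $p_{t}$ with respect to $\nu$ satisfying
\begin{align}\label{spread}
\|p_{t}\|_{L^{2}(\nu)}\le\exp(t^{-\gamma}).
\end{align}

Inequality \eqref{harnack} is the parabolic Harnack inequality written in terms of exit times (see section~\ref{section pure}). Condition (E) places no restriction on the target or on the dynamics outside a neighborhood of $U_{0}$. The first part of (R) is the standard formulation of detailed balance for a diffusion with killing \cite{fot}. The bound \eqref{spread} is automatic if $X(0)$ has a square integrable density. It holds for every initial law if the transition density is bounded by a power of $1/t$.

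Our first theorem says that \eqref{log} can be differentiated.

\begin{theorem}\label{theorem short}
\textup{(a)} If \textup{(R)} holds, then $\lim_{t\to0+}t\ln F(t)=-C$ exists, with $0\le C<\infty$.

\textup{(b)} Assume \eqref{log}, and assume either \textup{(E)} or \textup{(R)}. Then $F$ is continuously differentiable on $(0,\infty)$ and
\begin{align}\label{diff}
\lim_{t\to0+}\frac{t^{2}F'(t)}{F(t)}=C.
\end{align}
\end{theorem}

The second theorem gives the resulting extreme statistics. Let $G_{k}$ denote a sum of $k$ independent unit rate exponential random variables.

\begin{theorem}\label{theorem extreme}
Assume \eqref{log}, and assume either \textup{(E)} or \textup{(R)}. Let $k=k(N)$ satisfy $1\le k=o(N)$. For large $N$, define $t_{k,N}$ by $F(t_{k,N})=k/N$, and set
\begin{align*}
a_{k,N}:=\frac{C}{(\ln(N/k))^{2}},
\qquad
\Delta_{N}:=\sqrt{k}\,\frac{T_{k,N}-t_{k,N}}{a_{k,N}}.
\end{align*}
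Then $t_{k,N}\sim C/\ln(N/k)$. As $N\to\infty$, $\Delta_{N}$ converges in distribution to $\sqrt{k}\ln(G_{k}/k)$ if $k$ is fixed, and to a standard normal random variable if $k\to\infty$. In particular,
\begin{align}\label{gumbel}
\lim_{N\to\infty}\P\Big(T_{1,N}>t_{1,N}+\frac{Cx}{(\ln N)^{2}}\Big)=\exp(-e^{x})\quad\text{for all }x\in\R.
\end{align}
If \eqref{int} also holds, then all moments of $\Delta_{N}$ converge to those of the limit in both cases, and \eqref{sum} holds for every sequence $k=o(N)$. For fixed $k$ we then have
\begin{align}\label{mean}
\E[T_{k,N}]=t_{1,N}+\frac{C(\psi(k)+o(1))}{(\ln N)^{2}}.
\end{align}
\end{theorem}

We outline the proof of Theorem~\ref{theorem short}. Fluctuations depend on how $F$ changes over intervals of length $t^{2}$, whereas \eqref{log} fixes $F$ only up to a factor $e^{o(1/t)}$. The missing ingredient is a one-sided bound, roughly
\begin{align}\label{rough}
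\frac{\dd^{2}}{\dd t^{2}}\ln F'(t)\ge-\frac{\text{constant}}{t^{3}}.
\end{align}
As with convex functions, such a bound turns convergence of functions into convergence of their derivatives (Appendix~\ref{tauber}).

Under (E), a searcher must exit on the order of $1/t$ successive balls with radius of order $t$ before it can be absorbed. By \eqref{harnack}, each exit time contains an independent delay of order $t^{2}$ with a fixed positive probability. Outside an event much rarer than $\{\tau\le t\}$, the FPT therefore contains an independent gamma variable with variance of order $t^{3}$. This smoothing gives a version of \eqref{rough} (Appendix~\ref{elliptic}).

Under (R), let $P_{t}$ be the semigroup of the killed process. For nonnegative unit vectors $f,g\in L^{2}(\nu)$, we show by an entropy argument that $\Phi(t):=-\ln\langle f,P_{t}g\rangle$ satisfies
\begin{align}\label{key}
t^{2}\Phi''(t)+t\Phi'(t)\le\Phi(t)\quad\text{for all }t>0.
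\end{align}
No constant in \eqref{key} depends on the diffusion, and the function $C/t$ satisfies it with equality. It yields both \eqref{rough} and the existence of $C$ (Appendix~\ref{reversible}). Theorem~\ref{theorem extreme} is deduced from \eqref{diff} in Appendix~\ref{extreme}.

\section{Applications of Theorems~\ref{theorem short} and \ref{theorem extreme}}

We now revisit the four settings of Ref.~\cite{lawley2020uni} and then give a counterexample. Unless stated otherwise, the target $\UT$ is the closure of its interior, and $U_{0}$ is compact and disjoint from $\UT$. In each of the four settings, Ref.~\cite{lawley2020uni} proves \eqref{log} with $C=L^{2}/(4D)$, using Varadhan's formula \cite{varadhan1967,norris1997}. It remains only to check (E) or (R).

\subsection{Pure diffusion in $\R^{d}$}\label{section pure}

Let $X$ have generator $\L=D\Delta$, so that $L$ is the Euclidean distance from $U_{0}$ to $\UT$. Take $R<L/2$, and take $x$ and $r$ as in (E). The closed ball with center $x$ and radius $r$ misses the target. Let $\theta$ be the exit time from its interior $B$. If $v\ge0$ is continuous with compact support, then
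\begin{align}\label{caloric}
w(t,z):=\E_{z}\big[v(\theta-t,X(\theta))\big]
\end{align}
is a nonnegative solution of $\partial_{t}w=\L w$ in $\R\times B$. The parabolic Harnack inequality states that every such solution satisfies
\begin{align}\label{phi}
w(-ur^{2},x)\le Hw(0,x)\quad\text{for }u\in[1,2],
\end{align}
with $H$ independent of $x$ and $r\le R$. This is \eqref{harnack} for continuous $v$ with compact support, and therefore for all Borel $v\ge0$. Hence the limit laws in Theorem~\ref{theorem extreme} hold for every shape of target. The moment formulas hold whenever \eqref{int} does, for instance if $\R^{d}\setminus\UT$ is bounded.

Two examples with $d=1$ and $\UT=(-\infty,0]$ show why we center at the quantile $t_{k,N}$. First, let $X(0)$ have a density $\mu\in C^{\infty}(\R)$ with support $[L,L+1]$. Since $\erfc(z)\le e^{-z^{2}}$ for $z\ge0$ and $\mu$ vanishes to infinite order at $L$,
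\begin{align*}
e^{C/t}F(t)\le\int_{L}^{L+1}\mu(x)e^{-L(x-L)/(2Dt)}\,\dd x=o(t^{p})\quad\text{for every }p.
\end{align*}
Thus \eqref{pref} fails, although Theorem~\ref{theorem extreme} applies.

Second, choose integers $2\le N_{1}<N_{2}<\cdots$, and let $X(0)$ take the values $1+1/j$, $j\ge1$, with $\P(X(0)<1+1/j)=N_{j}^{-2}$. Then $L=1$. With probability at least $1-1/N_{j}$, all of $N_{j}$ searchers start at or beyond $1+1/j$. Brownian scaling and \eqref{old} for a point mass give
\begin{align*}
\E[T_{1,N_{j}}]\ge\Big(1+\frac{1}{j}\Big)\frac{C}{\ln N_{j}},
\end{align*}
provided each $N_{j}$ is large enough. The $N_{j}$ may grow as fast as we please, so the convergence in \eqref{old} can be arbitrarily slow. In particular, no function of $C$ and $N$ alone can replace $t_{1,N}$ in \eqref{mean}.

\subsection{Diffusion with space-dependent diffusivity and drift}

Next let
\begin{align*}
\dd X=b(X)\,\dd t+\sqrt{2D}\,\sigma(X)\,\dd W
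\end{align*}
in $\R^{d}$, where $W$ is a standard Brownian motion. Assume that $b$ and $\sigma\sigma^{T}$ are bounded and uniformly H\"older continuous, that $\sigma\sigma^{T}$ is uniformly positive definite, and that $\R^{d}\setminus\UT$ is bounded. Then \eqref{log} and \eqref{int} hold, and $L$ is the distance from $U_{0}$ to $\UT$ in the Riemannian metric $(\sigma\sigma^{T})^{-1}$ \cite{lawley2020uni}.

The function \eqref{caloric} again solves the backward equation. Krylov and Safonov \cite{krylov1981} proved \eqref{phi} for uniformly elliptic operators in nondivergence form with bounded coefficients, with $H$ depending only on $d$, $R$, and the bounds on the coefficients. Thus (E) holds once $2R$ is less than the Euclidean distance from $U_{0}$ to $\UT$, and all of Theorem~\ref{theorem extreme} applies. The drift need not be a gradient. It can move the center $t_{k,N}$, but it changes neither the limit law nor the leading order variance.

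\subsection{Diffusion on a manifold with reflecting obstacles}\label{section manifold}

Now let the searcher move on a compact connected smooth Riemannian manifold of dimension $d$, with reflection at the boundary. Let the generator be $D\,\textup{div}(a\nabla)$, where $a$ is continuous, symmetric, and positive definite. Then \eqref{log} and \eqref{int} hold, and $L$ is the infimum of the lengths, in the metric $a^{-1}$, of paths in the manifold from $U_{0}$ to $\UT$ \cite{lawley2020uni}.

This diffusion is reversible with respect to the normalized volume. Killing it on a closed set leaves a regular local Dirichlet form on the complement \cite[Sec.~4.4]{fot}. Nash's inequality bounds the transition density by a constant times $t^{-d/2}$ for $t\le1$ \cite{davies1989}, which gives \eqref{spread}. Hence (R) holds and all of Theorem~\ref{theorem extreme} applies. The shortest path may run along an obstacle, and there may be a continuum of shortest paths.

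Theorem~\ref{theorem short}(a) also reaches problems in which \eqref{log} is not available beforehand. For example, take a bounded Lipschitz domain and let $a$ be merely measurable, bounded, symmetric, and uniformly positive definite. Let the target be any closed set that is disjoint from $U_{0}$ and is hit with positive probability, such as a boundary patch or a fractal. The Gaussian upper bound on the transition density \cite{davies1989} gives \eqref{spread}, so $C$ exists. The same bound shows that traveling a fixed distance by time $t$ has probability $O(e^{-c/t})$ for some $c>0$, so $C>0$. Theorem~\ref{theorem extreme} therefore applies with this $C$.

\subsection{Partially absorbing targets}

Ref.~\cite{lawley2020uni} treats partial absorption for pure diffusion started from a point off the target, either on the half line or inside a smooth bounded domain whose target is a finite disjoint union of balls. It shows that \eqref{log} holds with the same $C$ as for perfect absorption. Near its starting point the searcher is a free Brownian motion, so (E) holds by section~\ref{section pure}. Hence the limit laws and the leading order variance do not depend on the reactivity.

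More generally, in the Lipschitz setting of section~\ref{section manifold}, place a bounded reactivity on a part of the boundary away from $U_{0}$, positive on a set of positive surface measure. This adds a killing measure to the Dirichlet form and lowers the transition density. Thus (R) holds, $C$ exists and is positive, and Theorem~\ref{theorem extreme} applies again.

\subsection{A diffusion that is neither elliptic nor reversible}\label{section counter}

Conditions (E) and (R) cannot both be dropped. Let $X(t)=(t,\sqrt{2}\,W(t))\in\R^{2}$, where $W$ is a standard Brownian motion with $W(0)=0$. Let $\UT$ be the closure of
\begin{align*}
\{x_{1}\ge1\}\cup\bigcup_{n\ge2}\big(I_{n}\times[2,\infty)\big),\qquad I_{n}:=\Big[\frac{1}{n^{2}+1},\frac{1}{n^{2}}\Big].
\end{align*}
The first coordinate is a perfect clock, and absorption before time $1$ can occur only during the intervals $I_{n}$. Since $\tau\le1$, \eqref{int} holds. The reflection principle gives
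\begin{align}\label{gate}
\tfrac{1}{2}\erfc(n)\le F(n^{-2})\le\erfc(n)\quad\text{for }n\ge2,
\end{align}
and since $F$ is monotone, \eqref{log} holds with $C=1$. Hence \eqref{old} holds.

Now take $N=\lceil1/F((n+1)^{-2})\rceil$, so that $\ln N\sim n^{2}$. By \eqref{gate}, $NF((n+2)^{-2})\to0$ and $NF(n^{-2})\to\infty$ as $n\to\infty$. It follows that
\begin{align*}
\P(T_{1,N}\in I_{n+1})\to1-e^{-1},\qquad\P(T_{1,N}\in I_{n})\to e^{-1}.
\end{align*}
These two intervals have length $O(n^{-4})$, and the gap between them is asymptotic to $2n^{-3}$. Thus $n^{3}(T_{1,N}-(n+1)^{-2})$ converges to a nondegenerate law on $\{0,2\}$. By the convergence of types theorem, no affine rescaling of $T_{1,N}$ has a Gumbel limit. Along this sequence the variance is at least a constant times $(\ln N)^{-3}$, so \eqref{sum} fails as well.

\section{Discussion}

We have shown that the one constant $C=L^{2}/(4D)$ controls both the size and the spread of extreme FPTs of diffusion. By \eqref{sum} and \eqref{mean},
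\begin{align*}
\frac{\sqrt{\Var(T_{1,N})}}{\E[T_{1,N}]}\sim\frac{\pi}{\sqrt{6}\,\ln N},
\qquad
\E[T_{k+1,N}-T_{k,N}]\sim\frac{C}{k(\ln N)^{2}}\quad\text{for fixed }k.
\end{align*}
To leading order, the relative precision of the first arrival depends only on the number of searchers. The range $k=o(N)$ cannot be enlarged. If $k/N$ tends to a limit in $(0,1)$, then $T_{k,N}$ is governed by a fixed quantile of $\tau$, which $C$ does not determine.

Order statistics of diffusive FPTs go back to Weiss, Shuler, and Lindenberg \cite{weiss1983}. Expansions of the moments in one-dimensional and radially symmetric problems followed in \cite{yuste1996,yuste2001}. The closest predecessor of this paper is Ref.~\cite{lawley2020dist}, which derives the limit laws and moment formulas for fixed $k$ from \eqref{pref}. It also shows that under \eqref{log}, any nondegenerate limit of the rescaled $T_{1,N}$ must be Gumbel. Our contribution is to prove from the dynamics that this limit exists, and section~\ref{section counter} shows that \eqref{log} by itself does not ensure this. Recent work has extended the theory in other directions, including interacting searchers \cite{bao2026}, bounded speed \cite{grebenkov2026}, and anomalous diffusion \cite{lawley2026}.

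Several ideas in the proofs come from elsewhere. Equation~\eqref{diff} is a condition of von Mises type, and the passage from such a condition to limit laws for extreme and intermediate order statistics is classical \cite{dehaan2006}. The extraction of independent delays in Appendix~\ref{elliptic} adapts the argument of Kingman and Orey for ratio limits of Markov chains \cite{kingman1964}, using Nummelin's splitting construction \cite{nummelin1978}. On smooth manifolds, spatial derivatives of Varadhan's formula were studied in \cite{malliavin1996}.

In the reversible case, Hino and Ram\'irez \cite{hino2003} proved Varadhan's formula for transition probabilities between sets of positive measure for general symmetric diffusions. Theorem~\ref{theorem short}(a) is a counterpart for absorption times. The bound $t\Phi'\le\Phi$ in Proposition~\ref{prop key} below is the continuous time form of an inequality of Sa\u{g}lam \cite{saglam2018}, who also used entropy to prove a truncated log-convexity property in discrete time. The entropy identity in the first step of our proof is standard for Schr\"odinger bridges. Under a curvature bound, Conforti and Tamanini \cite{conforti2021} computed time derivatives of the closely related entropic cost. The fluid dynamical formula that they use expresses this cost as an infimum of functions $c_{1}/t+c_{2}+c_{3}t$, which is a heuristic explanation for \eqref{key}. We have not seen \eqref{key} stated for general local Dirichlet forms.

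Our results have two limitations. Under (R) we prove that $C$ exists, but we identify it with a geodesic distance only in the settings of Ref.~\cite{lawley2020uni}. We also give no rate of convergence, and section~\ref{section pure} shows that none exists for the mean in this generality. When \eqref{pref} is known, the explicit centering of Ref.~\cite{lawley2020dist} remains the better tool at finite $N$.

\appendix

\section{Differentiating the short time asymptotics}\label{tauber}

Both cases of Theorem~\ref{theorem short}(b) reduce to the following lemma, in which \eqref{support} is the precise form of \eqref{rough}.

\begin{lemma}\label{lemma tauber}
Let $F$ be continuously differentiable on $(0,\infty)$ and satisfy \eqref{log}. Suppose there are constants $\eta\in(0,1)$ and $\Lambda>0$ and a real function $w$ such that
\begin{align}\label{support}
F'(t+h)\ge\big(F'(t)-e^{-2C/t}\big)\exp\Big(w(t)h-\frac{\Lambda h^{2}}{t^{3}}\Big)
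\end{align}
for all small $t$ and all $|h|\le\eta t$. Then \eqref{diff} holds.
\end{lemma}

\begin{proof}
Integrate \eqref{support} over $h\in[0,t^{2}]$ if $w(t)\ge0$, and over $h\in[-t^{2},0]$ otherwise. This gives $F(t+t^{2})\ge(F'(t)-e^{-2C/t})t^{2}e^{-\Lambda t}$, and so
\begin{align}\label{upper}
\limsup_{t\to0+}t\ln F'(t)\le-C.
\end{align}

Call a sequence $t_{n}\to0+$ regular if $t_{n}\ln F'(t_{n})\to-C$. Along a regular sequence, $F'(t_{n})-e^{-2C/t_{n}}\sim F'(t_{n})$. Taking $h=xt_{n}$ in \eqref{support} and using \eqref{upper} gives
\begin{align*}
\limsup_{n\to\infty}x\,t_{n}^{2}w(t_{n})\le\frac{Cx}{1+x}+\Lambda x^{2}\quad\text{for }|x|\le\eta.
\end{align*}
Dividing by $x$ and letting $x\to0$ from each side, we find that $t_{n}^{2}w(t_{n})\to C$ along every regular sequence.

We claim that every sequence $s_{n}\to0+$ is regular. By \eqref{log}, $F((1-\eps)s)/F(s)\to0$ as $s\to0+$ for each $\eps\in(0,1)$. We may therefore choose $\eps_{n}\to0+$ so that $F((1-\eps_{n})s_{n})\le F(s_{n})/2$ for large $n$. The mean value theorem then gives $t_{n}\in[(1-\eps_{n})s_{n},s_{n}]$ with
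\begin{align*}
F'(t_{n})\ge\frac{F(s_{n})}{2\eps_{n}s_{n}}\ge F(s_{n}).
\end{align*}
By \eqref{log} and \eqref{upper}, $(t_{n})$ is regular. Applying \eqref{support} at $t_{n}$ with $h=s_{n}-t_{n}=o(t_{n})$ gives $\liminf s_{n}\ln F'(s_{n})\ge-C$, which proves the claim. Hence $t\ln F'(t)\to-C$ and $t^{2}w(t)\to C$ as $t\to0+$.

Set $\phi(s):=s^{-2}F'(1/s)$. Then \eqref{support} yields
\begin{align*}
\phi(s+x)\ge(1-o(1))e^{-Cx}\phi(s)\quad\text{as }s\to\infty,
\end{align*}
uniformly in $|x|\le1$. Replacing $(s,x)$ by $(s+x,-x)$ gives the matching upper bound. By iteration, $\phi(s+x)/\phi(s)\to e^{-Cx}$ for every $x\ge0$, and this ratio is at most $2e^{-C\lfloor x\rfloor/2}$ for all $x\ge0$ once $s$ is large. With $s=1/t$, dominated convergence gives
\begin{equation*}
\frac{F(t)}{t^{2}F'(t)}=\int_{0}^{\infty}\frac{\phi(s+x)}{\phi(s)}\,\dd x\to\frac{1}{C}.\qedhere
\end{equation*}
\end{proof}

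\section{Proof of Theorem~\ref{theorem short} under ellipticity}\label{elliptic}

\begin{proof}[Proof of Theorem~\ref{theorem short}\textup{(b)} under \textup{(E)}]
\emph{Step 1: One exit time.} Fix $r\in(0,R]$ and let $\rho(x,U_{0})\le R$. Let $K_{x}^{u}$ be the law of $(\theta_{r}+ur^{2},X(\theta_{r}))$ under $\P_{x}$, and write $K_{x}:=K_{x}^{0}$. By \eqref{harnack}, $K_{x}^{u}\le HK_{x}$ for $u\in[1,2]$. Shifts in time preserve inequalities between measures, and any $u\ge1$ is a sum of $\lfloor u\rfloor$ numbers in $[1,2]$. Hence $K_{x}^{u}\le H^{u}K_{x}$ for all $u\ge1$.

Set $\beta:=1+\ln H$ and $\delta:=1/(H\beta)\in(0,1)$, and let $\xi$ be exponential with rate $\beta$. Since $\E[H^{1+\xi}]=1/\delta$, we can write
\begin{align}\label{split}
K_{x}=\delta\,\E[K_{x}^{1+\xi}]+(1-\delta)\widetilde{K}_{x}
\end{align}
for a probability kernel $\widetilde{K}$. Also, applying \eqref{harnack} to $v(\cdot-ur^{2},\cdot)$ and averaging over $u\in[1,2]$ gives
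\begin{align}\label{bounded}
\E_{x}\big[v(\theta_{r},X(\theta_{r}))\big]\le\frac{H}{r^{2}}\,\E_{x}\int_{\R}v(s,X(\theta_{r}))\,\dd s.
\end{align}
That is, given the exit position, the exit time has a density bounded by $H/r^{2}$.

\emph{Step 2: Many exit times.} Let $n:=\lfloor R/r\rfloor$. Divide the path into steps $0,1,\dots,n$, each of which ends when the searcher first reaches distance $r$ from the point where that step began. Step $i$ begins within distance $ir\le R$ of $U_{0}$. Hence Step~1 applies to each of these steps, and all of them end before $\tau$.

By the strong Markov property and \eqref{split}, the following procedure produces a total time with the law of $\tau$. Draw $X(0)$, and draw the duration and endpoint of step $0$ from $K$. For each of the steps $1,\dots,n$, toss an independent coin with success probability $\delta$. On a failure, draw the step from $\widetilde{K}$. On the $i$th success, draw it from $K$ and add the delay $r^{2}(1+\xi_{i})$, where $\xi_{1},\xi_{2},\dots$ are independent copies of $\xi$, independent of all other choices. Finally, add a lifetime drawn from $\P_{y}$, where $y$ is the endpoint of step $n$.

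Let $Q$ be the number of successes, and let $j:=\lfloor\delta n/2\rfloor$. Take $r$ small enough that $j\ge1$. Chernoff's bound gives $\P(Q\le j)\le e^{-\delta n/8}$. On $\{Q>j\}$ we have
\begin{align*}
\tau=Y+r^{2}(\xi_{1}+\dots+\xi_{j+1}),
\end{align*}
where $Y\in[0,\infty]$ collects all the other terms. Set $Y:=\infty$ on $\{Q\le j\}$. The delays affect no positions, so $Y$ is independent of $\xi_{1},\dots,\xi_{j+1}$. The second summand has the gamma density
\begin{align*}
\chi(z):=\frac{\lambda^{j+1}z^{j}e^{-\lambda z}}{j!}\,1_{z>0},\qquad\lambda:=\frac{\beta}{r^{2}}.
\end{align*}
Hence the law of $\tau$ on $\{Q>j\}$ has the density $\E[\chi(t-Y)]$ on $(0,\infty)$, with the convention $\chi(-\infty)=0$. This density is continuous because $\chi$ is bounded and continuous.

Given its endpoints, the duration of step $0$ is independent of the coins and of all later steps. By \eqref{bounded}, the law of $\tau$ on $\{Q\le j\}$ therefore has a density on $(0,\infty)$ bounded by $Hr^{-2}e^{-\delta n/8}$. Thus $F$ is absolutely continuous, and for almost every $t>0$,
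\begin{align}\label{sandwich}
\E[\chi(t-Y)]\le F'(t)\le\E[\chi(t-Y)]+Hr^{-2}e^{-\delta n/8}.
\end{align}
The last term vanishes as $r\to0$, so the continuous functions $\E[\chi(\cdot-Y)]$ converge uniformly to a version of the density. Hence $F$ is continuously differentiable, and \eqref{sandwich} holds for all $t>0$ and all small $r$.

\emph{Step 3: Verification of \eqref{support}.} Let $z_{0}:=j/(2\lambda)$. Since $\chi$ is nondecreasing up to $j/\lambda$ and $j!\ge(j/e)^{j}$, we have $\chi(z)\le\lambda(\sqrt{e}/2)^{j}$ for $z\le z_{0}$. Given $t$, we now choose $r=\eps t$. Since $\sqrt{e}/2<1$, we can fix $\eps>0$ so small that
\begin{align*}
Hr^{-2}e^{-\delta n/8}+\lambda(\sqrt{e}/2)^{j}\le e^{-2C/t}\quad\text{for all small }t.
\end{align*}
With $A:=\{t-Y\ge z_{0}\}$, the upper bound in \eqref{sandwich} gives
\begin{align*}
p_{*}:=\E[1_{A}\,\chi(t-Y)]\ge F'(t)-e^{-2C/t}.
\end{align*}
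If $p_{*}=0$, then \eqref{support} holds at $t$ with $w(t)=0$. Otherwise, let $w(t)$ be the mean of $j/(t-Y)-\lambda$ under the probability measure $1_{A}\,\chi(t-Y)\,\dd\P/p_{*}$. Since $\ln(1+x)\ge x-x^{2}$ for $|x|\le1/2$,
\begin{align*}
\chi(z+h)\ge\chi(z)\exp\Big(h\Big(\frac{j}{z}-\lambda\Big)-\frac{jh^{2}}{z_{0}^{2}}\Big)\quad\text{if }z\ge z_{0},\ |h|\le\frac{z_{0}}{2}.
\end{align*}
Apply the lower bound in \eqref{sandwich} at $t+h$, with the same $r$, and then Jensen's inequality. This gives
\begin{align*}
F'(t+h)\ge p_{*}\exp\Big(w(t)h-\frac{jh^{2}}{z_{0}^{2}}\Big)\quad\text{for }|h|\le\frac{z_{0}}{2}.
\end{align*}
As $t\to0+$, we have $j\sim\delta R/(2\eps t)$ and $z_{0}\sim\delta R\eps t/(4\beta)$. Hence \eqref{support} holds for suitable $\eta$ and $\Lambda$, and Lemma~\ref{lemma tauber} gives \eqref{diff}.
\end{proof}

\section{Proof of Theorem~\ref{theorem short} under reversibility}\label{reversible}

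Let $(\cE,\cF)$ be the Dirichlet form in (R), with generator $\L$ and semigroup $P_{t}$. Norms and inner products are those of $L^{2}(\nu)$. We use the following facts from \cite[Sec.~3.2]{fot}, where elements of $\cF$ are taken in their quasi-continuous versions. The form decomposes as
\begin{align*}
\cE(u,v)=\int\dd\Gamma(u,v)+\int uv\,\dd\kappa,
\end{align*}
where $\kappa\ge0$ is the killing measure. The energy measure $\Gamma(u,v)$ is symmetric and bilinear, and $\Gamma(u,u)\ge0$. If $u_{1},\dots,u_{n},v\in\cF$ are bounded and $\Psi\in C^{1}(\R^{n})$ vanishes at the origin, then $\Psi(u_{1},\dots,u_{n})\in\cF$ and
\begin{align*}
\dd\Gamma(\Psi(u_{1},\dots,u_{n}),v)=\sum_{i}\partial_{i}\Psi(u_{1},\dots,u_{n})\,\dd\Gamma(u_{i},v).
\end{align*}
By convention, adding a constant to an argument of $\Gamma$ has no effect. In section~\ref{section manifold}, $\dd\Gamma(u,v)$ is simply $D\,a\nabla u\cdot\nabla v\,\dd\nu$.

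\begin{prop}\label{prop key}
Let $f,g\ge0$ satisfy $\|f\|\le1$ and $\|g\|\le1$, and suppose that $Z(t):=\langle f,P_{t}g\rangle$ is not identically zero on $(0,\infty)$. Then $Z>0$ on $(0,\infty)$, and $\Phi:=-\ln Z$ satisfies
\begin{align}\label{both}
t^{2}\Phi''(t)+t\Phi'(t)\le\Phi(t),\qquad|t\Phi'(t)|\le\Phi(t)\quad\text{for all }t>0.
\end{align}
\end{prop}

\begin{proof}
We first prove the first inequality at a time $T$ with $Z(T)>0$. In Steps 1 and 2, $Z$, $\Phi$, and their derivatives are evaluated at $T$.

By the spectral theorem, $Z$, $Z'$, and $Z''$ depend continuously on $f,g\in L^{2}(\nu)$. We may therefore truncate $f$ and $g$, and then replace them by averages of $P_{r}f$ and $P_{r}g$ against a smooth probability density in $r$ with compact support in $(0,\infty)$. These operations preserve the hypotheses. Afterwards, $\L^{i}f$ and $\L^{i}g$ are bounded elements of $\cF$ for all $i\ge0$, and
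\begin{align*}
f_{s}:=P_{s}f,\qquad g_{s}:=P_{T-s}g
\end{align*}
are smooth functions of $s\in[0,T]$ with values in both $L^{\infty}(\nu)$ and $\cF$. By symmetry, $\langle\L^{i}f_{s},\L^{j}g_{s}\rangle=Z^{(i+j)}$ for every $s$.

For $\eps>0$, set
\begin{align*}
u:=f_{s}+\eps,\qquad v:=g_{s}+\eps,\qquad\ell:=\ln(v/u),\qquad J(s):=\int uv\,\dd\Gamma(\ell,\ell).
\end{align*}
Then $\ell$ is a bounded element of $\cF$. For any bounded $\phi\in\cF$, the chain rule gives
\begin{align}\label{parts}
\begin{split}
\int(v\L f_{s}-u\L g_{s})\phi\,\dd\nu
&=\cE(g_{s},u\phi)-\cE(f_{s},v\phi)\\
&=\int uv\,\dd\Gamma(\ell,\phi)+\eps\int(g_{s}-f_{s})\phi\,\dd\kappa.
\end{split}
\end{align}

\emph{Step 1: An entropy bound.} Let $\cH(s):=\int uv\ell\,\dd\nu$. Since $\partial_{s}u=\L f_{s}$ and $\partial_{s}v=-\L g_{s}$,
\begin{align*}
\cH'(s)=\int(v\L f_{s}-u\L g_{s})\ell\,\dd\nu-\int(v\L f_{s}+u\L g_{s})\,\dd\nu\ge J(s)-2Z'-O(\eps),
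\end{align*}
uniformly in $s$. Here we used \eqref{parts} and $(g_{s}-f_{s})\ell\ge0$. Next apply Jensen's inequality to $\ln(v/u)$ and to $\ln(u/v)$ under the probability measure $uv\,\dd\nu/\langle u,v\rangle$. Since $\|u\|,\|v\|\le1+\eps$, this gives
\begin{align*}
|\cH(s)|\le\langle u,v\rangle\ln\frac{(1+\eps)^{2}}{\langle u,v\rangle}=Z\Phi+o(1)\quad\text{as }\eps\to0.
\end{align*}
Integrating $\cH'$ over $[0,T]$ and using $Z'=-Z\Phi'$, we obtain
\begin{align}\label{action}
\limsup_{\eps\to0}\int_{0}^{T}J(s)\,\dd s\le2Z(\Phi-T\Phi').
\end{align}

\emph{Step 2: The second derivative.} Put $\omega:=Z'/Z$ and $c:=Z\Phi''=\omega Z'-Z''$. We must show that $cT^{2}\le Z(\Phi-T\Phi')$. The right side is nonnegative by \eqref{action}, so we may assume that $c>0$. Define
\begin{align*}
h:=\L g_{s}-\omega g_{s},\qquad q:=h/v,\qquad V(s):=\int uvq^{2}\,\dd\nu\ge0.
\end{align*}
Both $h$ and $q$ are bounded elements of $\cF$. Moreover, $\partial_{s}h=-\L h$, $\langle f_{s},h\rangle=0$, and $\langle\L f_{s},h\rangle=-c$. Differentiating $V=\int(uh^{2}/v)\,\dd\nu$ and expanding by the chain rule with $h=vq$, we find that
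\begin{align}\label{vprime}
\begin{split}
V'(s)&=-\cE(f_{s},vq^{2})+2\cE(h,uq)-\cE(g_{s},uq^{2})\\
&=2\int uv\,\dd\Gamma(q,q)+\eps\int(u+v)q^{2}\,\dd\kappa
\ge2\int uv\,\dd\Gamma(q,q).
\end{split}
\end{align}

Now take $\phi=q$ in \eqref{parts}. Since $\L g_{s}=h+\omega g_{s}$, the left side equals $-c-V-\omega\int ug_{s}q\,\dd\nu$. Further, $ug_{s}q=f_{s}h+\eps(g_{s}-f_{s})q$ and $\langle f_{s},h\rangle=0$. Therefore
\begin{align}\label{vc}
V(s)+c=-\int uv\,\dd\Gamma(\ell,q)-e_{\eps}(s),
\qquad
e_{\eps}(s):=\int\frac{\eps}{v}(g_{s}-f_{s})h\,(\omega\,\dd\nu+\dd\kappa).
\end{align}

We claim that $\int_{0}^{T}|e_{\eps}(s)|\,\dd s\to0$ as $\eps\to0$. The factor $\eps/v$ lies in $(0,1]$ and tends to the indicator of $\{g_{s}=0\}$. The map $s\mapsto g_{s}\ge0$ is differentiable in $\cF$, and hence in $L^{2}(\nu+\kappa)$. For $0<s<T$, its right difference quotients are nonnegative on $\{g_{s}=0\}$ and its left difference quotients are nonpositive there. Thus $\L g_{s}$, and with it $h$, vanishes $(\nu+\kappa)$-almost everywhere on that set. It follows that $e_{\eps}(s)\to0$ for each $s\in(0,T)$. The Cauchy--Schwarz inequality in $L^{2}(\nu+\kappa)$ bounds $e_{\eps}(s)$ uniformly in $\eps$ and $s$, and the claim follows.

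By \eqref{vprime}, \eqref{vc}, and the Cauchy--Schwarz inequality for $\Gamma$,
\begin{align*}
V+c\le\sqrt{JV'/2}+|e_{\eps}|.
\end{align*}
Divide by $V+c\ge c$ and integrate over $[0,T]$. Since $\int_{0}^{T}V'(V+c)^{-2}\,\dd s\le1/c$, the Cauchy--Schwarz inequality in $s$ gives
\begin{align*}
T\le\Big(\frac{1}{2c}\int_{0}^{T}J(s)\,\dd s\Big)^{1/2}+\frac{1}{c}\int_{0}^{T}|e_{\eps}(s)|\,\dd s.
\end{align*}
Letting $\eps\to0$ and using \eqref{action} yields $cT^{2}\le Z(\Phi-T\Phi')$.

\emph{Step 3: Positivity and the first derivative.} Return to general $f$ and $g$, and let $\Theta(x):=\Phi(e^{x})$. On the open set where $Z(e^{x})>0$, we have shown that $\Theta''\le\Theta$. Also $\Theta\ge0$, because $P_{t}$ is a contraction. If $x$ and $x+y$ lie in the same component of this set, then variation of constants gives
\begin{align*}
0\le\Theta(x+y)\le\Theta(x)\cosh y+\Theta'(x)\sinh y.
\end{align*}
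At a finite endpoint of a component $\Theta$ would tend to $+\infty$, which this bound rules out. Hence $Z>0$ on $(0,\infty)$. Letting $y\to\pm\infty$ gives $|\Theta'|\le\Theta$, which is the second inequality in \eqref{both}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem short} under \textup{(R)}]
Let $r>0$ be small. The Markov property gives $S(t)=\langle p_{r},P_{t-r}1\rangle$ for $t>r$. Hence $F$ is smooth on $(0,\infty)$, and
\begin{align*}
F'(t)=\langle p_{r},P_{t-2r}(-\L P_{r}1)\rangle\quad\text{for }t>2r.
\end{align*}
The function $-\L P_{r}1$ is nonnegative because $P_{r}1$ is nonincreasing in $r$. By the spectral theorem, its norm is at most $1/r\le\exp(r^{-\gamma})$. Since $F(0+)=0$ and $F$ is not identically zero, $F'$ is not identically zero on $(2r,\infty)$ for small $r$.

By \eqref{spread}, we may apply Proposition~\ref{prop key} to $p_{r}$ and $-\L P_{r}1$, each multiplied by $\exp(-r^{-\gamma})$. We conclude that $F'>0$ on $(0,\infty)$, and that $\varphi:=-\ln F'$ satisfies
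\begin{align}\label{two}
(t-2r)|\varphi'(t)|\le\varphi(t)+2r^{-\gamma},
\qquad
(t-2r)^{2}\varphi''(t)\le2\big(\varphi(t)+2r^{-\gamma}\big)
\end{align}
for all small $r$ and all $t>2r$.

For part (a), let $\alpha:=(1-\gamma)/(1+\gamma)>0$ and take $r=t^{1+\alpha}$, so that $r^{-\gamma}=t^{\alpha-1}$. The first bound in \eqref{two} implies $t\varphi(t)\ge-2t^{\alpha}$. Thus $y(t):=t\varphi(t)+2$ is at least $1$ for small $t$. The same bound gives, for small $t$,
\begin{align*}
y'=\varphi+t\varphi'
\ge\varphi-\frac{\varphi+2t^{\alpha-1}}{1-2t^{\alpha}}
=-\frac{2t^{\alpha-1}(y-1)}{1-2t^{\alpha}}
\ge-4t^{\alpha-1}y.
\end{align*}
Hence $y(t)\exp(4t^{\alpha}/\alpha)$ is positive and nondecreasing near zero, so it has a finite limit as $t\to0+$. Therefore $t\varphi(t)\to C$ for some $C\in[0,\infty)$. Integrating $F'(s)=\exp(-(C+o(1))/s)$ over $(0,t)$, and using $F\le1$ for the upper bound if $C=0$, gives $t\ln F(t)\to-C$.

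For part (b), take $r=t/4$ in the second bound in \eqref{two}. Since $t\varphi(t)$ is bounded near zero, $t^{3}\varphi''(t)$ is bounded above near zero. Taylor's theorem then gives a constant $\Lambda>0$ such that
\begin{align*}
\varphi(t+h)\le\varphi(t)+\varphi'(t)h+\Lambda h^{2}/t^{3}
\end{align*}
for small $t$ and $|h|\le t/2$. This implies \eqref{support} with $w=-\varphi'$, and Lemma~\ref{lemma tauber} gives \eqref{diff}.
\end{proof}

\section{Proof of Theorem~\ref{theorem extreme}}\label{extreme}

\begin{proof}[Proof of Theorem~\ref{theorem extreme}]
Let $F^{-1}(u):=\inf\{t:F(t)\ge u\}\in[0,\infty]$. We may realize $T_{k,N}$ as $F^{-1}(U)$, where $U$ is the $k$th smallest of $N$ independent uniform random variables on $(0,1)$. By Theorem~\ref{theorem short}, $F'$ is continuous and positive near zero. Hence \eqref{log} and \eqref{diff} give
\begin{align}\label{quantile}
F^{-1}(u)\sim\frac{C}{\ln(1/u)},
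\qquad
\frac{\dd F^{-1}(u)}{\dd\ln u}\sim\frac{(F^{-1}(u))^{2}}{C}\sim\frac{C}{(\ln u)^{2}}\quad\text{as }u\to0+.
\end{align}
Write $\lambda:=\ln(N/k)$, which tends to infinity. The first relation in \eqref{quantile} gives $t_{k,N}\sim C/\lambda$. Define
\begin{align*}
Y_{N}:=\sqrt{k}\ln(NU/k),\qquad A_{N}:=\big\{|\ln(NU/k)|\le\sqrt{\lambda}\big\}.
\end{align*}
Integrating the second relation in \eqref{quantile} from $k/N$ to $U$, we find a deterministic sequence $\eps_{N}\to0$ such that
\begin{align}\label{linear}
|\Delta_{N}-Y_{N}|\le\eps_{N}|Y_{N}|\quad\text{on }A_{N}.
\end{align}

The event $\{U\le u\}$ says that a binomial variable with parameters $N$ and $u$ is at least $k$. For $y>0$, Chernoff's bounds therefore give
\begin{align*}
\P\big(|\ln(NU/k)|>y\big)\le e^{-k(e^{-y}-1+y)}+e^{-k(e^{y}-1-y)}\le2e^{-k\min\{y,y^{2}\}/3}.
\end{align*}
In particular, for large $N$,
\begin{align}\label{tails}
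\P(|Y_{N}|>z)\le2e^{-z/3}\quad\text{for }z\ge1,
\qquad
\P(A_{N}^{c})\le2e^{-k\sqrt{\lambda}/3}.
\end{align}

Now $U$ has the law of $G_{k}/G_{N+1}$, where $G_{1},G_{2},\dots$ are the partial sums of one sequence of independent unit rate exponentials. Since $k=o(N)$, we have $\sqrt{k}\ln(G_{N+1}/N)\to0$ in probability. Hence $Y_{N}$ converges in distribution to $\sqrt{k}\ln(G_{k}/k)$ if $k$ is fixed. If $k\to\infty$, it converges to a standard normal by the central limit theorem. By \eqref{linear} and \eqref{tails}, $\Delta_{N}$ has the same limits. The case $k=1$ is \eqref{gumbel}.

Assume \eqref{int} from now on. Since $S$ is nonincreasing, $t(S(t))^{N_{0}}$ is bounded. Thus there is $t_{1}\ge1$ such that $4S(t)\le t^{-1/(2N_{0})}$ for $t\ge t_{1}$. If $k\le N/2$, then $T_{k,N}>t$ requires at least half of the searchers to survive, and so
\begin{align*}
\P(T_{k,N}>t)\le2^{N}(S(t))^{N/2}\le t^{-N/(4N_{0})}\quad\text{for }t\ge t_{1}.
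\end{align*}
Every moment of $T_{k,N}$ is therefore bounded as $N\to\infty$. For each $m\ge1$, the Cauchy--Schwarz inequality and \eqref{tails} give
\begin{align*}
\E\big[|\Delta_{N}|^{m}1_{A_{N}^{c}}\big]=O\Big((\sqrt{k}\,\lambda^{2})^{m}e^{-k\sqrt{\lambda}/6}\Big)\to0,
\end{align*}
since $k\sqrt{\lambda}\to\infty$ and $\sqrt{k}\,\lambda^{2}\le(k\sqrt{\lambda})^{4}$. Together with \eqref{linear} and \eqref{tails}, this shows that every moment of $|\Delta_{N}|$ is bounded as $N\to\infty$. The moments of $\Delta_{N}$ thus converge by uniform integrability.

In particular, the $L^{m}$ norm of $T_{k,N}-t_{k,N}$ is $O(a_{k,N})=o(t_{k,N})$, which proves the first formula in \eqref{sum}. For fixed $k$, the second formula follows from $\Var(\ln G_{k})=\psi'(k)$. For $k\to\infty$, it follows from $k\psi'(k)\to1$. It then holds for any $k=o(N)$, because every subsequence has a further subsequence along which $k$ is constant or tends to infinity. Finally, for fixed $k$, \eqref{quantile} gives $t_{k,N}=t_{1,N}+(\ln k+o(1))a_{1,N}$. Since $\E[\ln G_{k}]=\psi(k)$, we obtain \eqref{mean}.
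\end{proof}

\begin{thebibliography}{99}

\bibitem{schuss2019}
Z.~Schuss, K.~Basnayake, and D.~Holcman, Phys. Life Rev. \textbf{28}, 52 (2019).

\bibitem{lawley2020uni}
S.~D. Lawley, \emph{Universal formula for extreme first passage statistics of diffusion}, Phys. Rev. E \textbf{101}, 012413 (2020), arXiv:1909.09883.

\bibitem{lawley2020dist}
S.~D. Lawley, \emph{Distribution of extreme first passage times of diffusion}, J. Math. Biol. \textbf{80}, 2301 (2020), arXiv:1910.12170.

\bibitem{lawley2023}
S.~D. Lawley, \emph{Competition of many searchers}, arXiv:2310.02157 (2023).

\bibitem{fot}
M.~Fukushima, Y.~Oshima, and M.~Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed. (de Gruyter, 2011).

\bibitem{varadhan1967}
S.~R.~S. Varadhan, Commun. Pure Appl. Math. \textbf{20}, 659 (1967).

\bibitem{norris1997}
J.~R. Norris, Acta Math. \textbf{179}, 79 (1997).

\bibitem{krylov1981}
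N.~V. Krylov and M.~V. Safonov, Math. USSR Izv. \textbf{16}, 151 (1981).

\bibitem{davies1989}
E.~B. Davies, \emph{Heat Kernels and Spectral Theory} (Cambridge University Press, 1989).

\bibitem{weiss1983}
G.~H. Weiss, K.~E. Shuler, and K.~Lindenberg, J. Stat. Phys. \textbf{31}, 255 (1983).

\bibitem{yuste1996}
S.~B. Yuste and K.~Lindenberg, J. Stat. Phys. \textbf{85}, 501 (1996).

\bibitem{yuste2001}
S.~B. Yuste, L.~Acedo, and K.~Lindenberg, Phys. Rev. E \textbf{64}, 052102 (2001).

\bibitem{bao2026}
R.~Bao, \emph{Extreme first-passage time of many interacting particles}, arXiv:2607.22528 (2026).

\bibitem{grebenkov2026}
D.~S. Grebenkov, R.~Metzler, and G.~Oshanin, \emph{Fastest first-passage time for multiple searchers with finite speed}, arXiv:2602.15627 (2026).

\bibitem{lawley2026}
S.~D. Lawley, \emph{Universality and ambiguity in extremes of anomalous diffusion}, arXiv:2604.10004 (2026).

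\bibitem{dehaan2006}
L.~de~Haan and A.~Ferreira, \emph{Extreme Value Theory: An Introduction} (Springer, 2006).

\bibitem{kingman1964}
J.~F.~C. Kingman and S.~Orey, Proc. Amer. Math. Soc. \textbf{15}, 907 (1964).

\bibitem{nummelin1978}
E.~Nummelin, Z. Wahrsch. Verw. Gebiete \textbf{43}, 309 (1978).

\bibitem{malliavin1996}
P.~Malliavin and D.~W. Stroock, J. Differential Geom. \textbf{44}, 550 (1996).

\bibitem{hino2003}
M.~Hino and J.~A. Ram\'irez, Ann. Probab. \textbf{31}, 1254 (2003).

\bibitem{saglam2018}
M.~Sa\u{g}lam, \emph{Near log-convexity of measured heat in (discrete) time and consequences}, arXiv:1808.06717 (2018).

\bibitem{conforti2021}
G.~Conforti and L.~Tamanini, \emph{A formula for the time derivative of the entropic cost and applications}, J. Funct. Anal. \textbf{280}, 108964 (2021), arXiv:1912.10555.

\end{thebibliography}

\end{document}
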